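\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[A recurrence for two-variable Hecke-Rogers identities]
{A Single Recurrence\\ and\\ Garvan's Two-variable Hecke-Rogers Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garvan's four two-variable Hecke-Rogers identities
for the Dyson rank, overpartition rank and $M_2$-rank functions. All four
come from one recurrence for Laurent coefficients, and the recurrence comes
from one telescoping sum. The only $q$-series result assumed in the proof is
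Jacobi's triple product identity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to give a simple proof of Garvan's two-variable
extensions \cite{Ga15} of the classical identities
\begin{align}
\prod_{n=1}^\infty (1-q^n)^2
&=\sum_{n=0}^\infty\sum_{\abs{m}\le n/2}(-1)^{n+m}
  q^{\frac12(n^2-3m^2)+\frac12(n+m)},
\label{eq:HR1}\\
\prod_{n=1}^\infty (1-q^n)(1-q^{2n})
&=\sum_{n=0}^\infty\sum_{\abs{m}\le n/2}(-1)^{n+m}
  q^{\frac12(n^2-2m^2)+\frac12n}
\label{eq:HR2}\\
&=\sum_{n=0}^\infty\sum_{\abs{m}\le n/3}(-1)^{n}
  q^{\frac12(n^2-8m^2)+\frac12n}
\label{eq:HR3}\\
&=\sum_{n=0}^\infty\sum_{\abs{m}\le n}(-1)^{n}
  q^{\frac12(2n^2-m^2)+\frac12(2n+m)}.
\label{eq:HR4}
\end{align}
The first of these goes back to Rogers \cite{Ro} and Hecke \cite{He}. For
the others see Kac and Peterson \cite{KP}, Andrews \cite{An84} and Bressoud
\cite{Br}.

We assume that $0<\abs{q}<1$ and $z\ne0$, and for $0\le n\le\infty$ we write
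\[
(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad
(a_1,\dots,a_r;q)_n=(a_1;q)_n\cdots(a_r;q)_n.
\]
The extensions involve three universal mock theta functions,
\begin{align*}
R(z,q)&=\sum_{n=0}^\infty\frac{q^{n^2}}{(zq,z^{-1}q;q)_n},\\
H(z,q)&=\sum_{n=0}^\infty\frac{(-1;q)_n\,q^{\frac12n(n+1)}}{(zq,z^{-1}q;q)_n},\\
K(z,q)&=\sum_{n=0}^\infty\frac{(-1)^n(q;q^2)_n\,q^{n^2}}{(zq^2,z^{-1}q^2;q^2)_n}.
\end{align*}
The series $R(z,q)$ and $H(z,q)$ count partitions and overpartitions by Dyson
rank, while $K(z,-q)$ counts partitions without repeated odd parts by
$M_2$-rank.

\begin{theorem}[{Garvan \cite[Theorem 1.1]{Ga15}}]
\label{thm:main}
\begin{align}
&(zq,z^{-1}q,q;q)_\infty\,R(z,q)
\label{eq:R}\\
&\qquad=\frac12\sum_{n=0}^\infty\Biggl(
 \sum_{j=0}^{[n/2]}(-1)^{n+j}(z^{n-3j}+z^{3j-n})
 q^{\frac12(n^2-3j^2)+\frac12(n-j)}
\nonumber\\
&\qquad\qquad\qquad+\sum_{j=1}^{[n/2]}(-1)^{n+j}(z^{n-3j+1}+z^{3j-n-1})
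 q^{\frac12(n^2-3j^2)+\frac12(n+j)}\Biggr),
\nonumber\\[6pt]
&(1+z)(zq,z^{-1}q,q;q)_\infty\,H(z,q)
\nonumber\\
&\qquad=\sum_{n=0}^\infty\sum_{\abs{m}\le[n/2]}(-1)^{n+m}
 (z^{n-2\abs{m}+1}+z^{2\abs{m}-n})q^{\frac12(n^2-2m^2)+\frac12n}
\label{eq:Ha}\\
&\qquad=\sum_{n=0}^\infty\sum_{\abs{m}\le[n/3]}(-1)^{n}
 (z^{n-4\abs{m}+1}+z^{4\abs{m}-n})q^{\frac12(n^2-8m^2)+\frac12n},
\label{eq:Hb}\\[6pt]
&(zq^2,z^{-1}q^2,q^2;q^2)_\infty\,K(z,q)
\label{eq:K}\\
&\qquad=\sum_{n=0}^\infty(-1)^n\Biggl(
 \sum_{m=0}^{n}z^{m-n}q^{\frac12(2n^2-m^2)+\frac12(2n-m)}
 +\sum_{m=1}^{n}z^{n-m+1}q^{\frac12(2n^2-m^2)+\frac12(2n+m)}\Biggr).
\nonumber
\end{align}
\end{theorem}

On each left side the product cancels the poles of the series, and the
identities hold for every $z\ne0$. At $z=1$ they reduce to
\eqref{eq:HR1}--\eqref{eq:HR4}.

Garvan computed the coefficient of $z^k$ by a separate argument for each
function. Between them these arguments use the spt-crank function, Bailey's
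lemma, transformations of ${}_2\phi_1$ and ${}_3\phi_2$ series, the
Rogers-Fine identity, an entry from the Lost Notebook, and \eqref{eq:HR1}
itself. Ji and Zhao \cite{JZ} gave a more uniform proof. They obtained a
conjugate Bailey pair from Warnaar's partial theta identity \cite{Wa} and
combined it with three Bailey pairs that come from Slater's specializations
of the ${}_6\psi_6$ sum. Another route to identities of this kind is to
convert the rank function into a Lambert series and then apply an expansion
theorem of Bradley-Thrush \cite[Theorem 7.5]{BT}. We know this theorem from
its statement in \cite[Section 2]{Ga20}, where it is used to prove two
companions of \eqref{eq:R}.

We keep Garvan's plan of finding the coefficient of $z^k$, but we need no
Bailey pairs, hypergeometric transformations or Lambert series. In Section
\ref{sec:rec} we use a telescoping sum and the triple product identity to show
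that the coefficients satisfy a recurrence containing a parameter $c$. In
Sections \ref{sec:R}--\ref{sec:K} we specialize $c$ and iterate, and this
produces the right sides in Theorem \ref{thm:main}. In Section \ref{sec:spt}
we recover Garvan's spt-crank identity as a corollary.

\section{The recurrence}
\label{sec:rec}

For any integer $k$ we let $t_k=(-1)^kq^{\frac12k(k+1)}$, so that
\begin{equation}
t_{k+r}=q^{kr}t_kt_r,\qquad t_{-1-k}=-t_k.
\label{eq:t}
\end{equation}
In this notation Jacobi's triple product identity
\cite[Theorem 2.8]{An-book} reads
\begin{equation}
(z,z^{-1}q,q;q)_\infty=\sum_{k=-\infty}^\infty t_kz^{-k}.
\label{eq:JTP}
\end{equation}
Given a complex number $c$, we define
\begin{equation}
F(z)=\sum_{n=0}^\infty w_n\,(zq^{n+1},z^{-1}q^{n+1},q;q)_\infty,
\qquad\text{where}\quad w_n=\prod_{i=1}^{n}q^i(q^{i-1}-c).
\label{eq:Fdef}
\end{equation}
Since $w_{n+1}/w_n=q^{n+1}(q^n-c)\to0$ (unless the series terminates), $w_n$
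decays faster than any geometric sequence. The infinite products are bounded,
uniformly in $n$, on compact subsets of $z\ne0$. Hence $F$ is analytic for
$z\ne0$ and has a Laurent expansion
\[
F(z)=\sum_{k=-\infty}^\infty a_kz^k .
\]
This expansion converges for every $z\ne0$, and $F(z^{-1})=F(z)$. Therefore
\begin{equation}
a_{-k}=a_k,\qquad\text{and}\qquad
\lim_{k\to\infty}a_kx^k=0\quad\text{for every $x$}.
\label{eq:basic}
\end{equation}

\begin{prop}
\label{prop:rec}
For every integer $k$,
\begin{equation}
a_k-ca_{k+1}=t_k+q^{k+1}t_{k+1}+q^{k+1}(a_{k+2}-ca_{k+1}).
\label{eq:rec}
\end{equation}
\end{prop}

\begin{proof}
Let $T_n=w_n\,(zq^n,z^{-1}q^{n+1},q;q)_\infty$. We multiply the $n$th term of
\eqref{eq:Fdef} by
\[
1-cz=(1-zq^n)+z(q^n-c).
\]
Because $(q^n-c)w_n=q^{-n-1}w_{n+1}$, the result is
\[
T_n+zq^{-n-1}(1-z^{-1}q^{n+1})T_{n+1}=T_n-T_{n+1}+zq^{-n-1}T_{n+1}.
\]
Summing over $n\ge0$ gives
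\begin{equation}
(1-cz)F(z)=T_0+zB(z),\qquad\text{where}\quad B(z)=\sum_{n=1}^\infty q^{-n}T_n.
\label{eq:tele}
\end{equation}
Like $F$, the function $B(z)=\sum_kb_kz^k$ is analytic for $z\neq0$. Each
$T_n$ is unchanged by $z\mapsto q/z$, so $b_{-k-1}=q^{k+1}b_{k+1}$. Now $T_0$
is the product in \eqref{eq:JTP}, and the coefficients of $z^{-k}$ and
$z^{k+2}$ in \eqref{eq:tele} show that
\[
b_{-k-1}=a_k-ca_{k+1}-t_k,\qquad b_{k+1}=a_{k+2}-ca_{k+1}+t_{k+1}.
\]
This proves \eqref{eq:rec}.
\end{proof}

\begin{remark}
For $c=0$ and $c=-1$, equation \eqref{eq:tele} amounts to the known relations
\[
R(z,q)=(1-z)\bigl(1+zg_3(z,q)\bigr),\qquad
(1+z)H(z,q)=(1-z)\bigl(1+2zg_2(z,q)\bigr),
\]
where $g_2$ and $g_3$ are the universal mock theta functions of Gordon and
McIntosh and of Hickerson. Their functional equations in $z$ are also well
known. See \cite{GM}, \cite{Hi}, \cite{HM}, \cite{Mc}. The series
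$F(z)/(zq,z^{-1}q,q;q)_\infty$ is a special case of the generalized rank
function studied by Bringmann, Lovejoy and Osburn \cite{BLO}. Turning a
functional equation into a recurrence for Laurent coefficients is the
classical way to expand a theta function, as in \cite[Chapter 2]{An-book}.
\end{remark}

In each of the next three sections we reduce \eqref{eq:rec} to a recurrence
with two unknown terms and iterate it for $k\ge0$. The remainder always tends
to zero by \eqref{eq:basic}. In each of the resulting sums \eqref{eq:aR},
\eqref{eq:aH} and \eqref{eq:aK}, a term of index $m$ has modulus at most
$\abs{q}^{(k^2+m^2)/2}$. Thus the double series below converge absolutely and
may be rearranged.

\section{The Hecke-Rogers identity for the Dyson rank function}
\label{sec:R}

To prove \eqref{eq:R} we take $c=0$. Then $w_n=q^{n^2}$, so $F(z)$ is the
left side of \eqref{eq:R}, and \eqref{eq:rec} becomes
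\[
a_k=t_k+q^{k+1}t_{k+1}+q^{k+1}a_{k+2}.
\]
After $j$ iterations the factor multiplying $a_{k+2j}$ is $q^{j(j+k)}$. Hence
for $k\ge0$ we have
\begin{equation}
a_k=\sum_{j=0}^\infty q^{j(j+k)}t_{k+2j}+\sum_{j=1}^\infty q^{j(j+k)}t_{k+2j-1}.
\label{eq:aR}
\end{equation}
It follows that
\begin{equation}
F(z)=\sum_{i,j\ge0}z^{i-j}q^{ij}t_{i+j}+\sum_{i,j\ge1}z^{i-j}q^{ij}t_{i+j-1}.
\label{eq:quad}
\end{equation}
Indeed, the coefficients of $z^k$ agree for $k\ge0$ by \eqref{eq:aR}, and both
sides are unchanged by $z\mapsto z^{-1}$. We put $i=n-2j$ in the first sum and
$i=n-2j+1$ in the second, and obtain
\begin{equation}
\begin{split}
F(z)=\sum_{n=0}^\infty\Biggl(
&\sum_{j=0}^{[n/2]}(-1)^{n+j}z^{n-3j}q^{\frac12(n^2-3j^2)+\frac12(n-j)}\\
&+\sum_{j=1}^{[n/2]}(-1)^{n+j}z^{n-3j+1}q^{\frac12(n^2-3j^2)+\frac12(n+j)}\Biggr).
\end{split}
\label{eq:JZ}
\end{equation}
Since $F(z)=\frac12\bigl(F(z)+F(z^{-1})\bigr)$, this gives \eqref{eq:R}.

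\begin{remark}
The unsymmetrized form \eqref{eq:JZ} is due to Ji and Zhao
\cite[Theorem 1.1]{JZ}.
\end{remark}

\section{The Hecke-Rogers identities for the overpartition rank function}
\label{sec:H}

To prove \eqref{eq:Ha} and \eqref{eq:Hb} we take $c=-1$. Then
$w_n=(-1;q)_n\,q^{\frac12n(n+1)}$, and the common left side is
\begin{equation}
(1+z)F(z)=\sum_{k=0}^\infty h_k\,(z^{k+1}+z^{-k}),
\qquad\text{where}\quad h_k=a_k+a_{k+1}.
\label{eq:hdef}
\end{equation}
This time \eqref{eq:rec} becomes
\[
h_k=t_k+q^{k+1}t_{k+1}+q^{k+1}h_{k+1}.
\]
Iterating and then using \eqref{eq:t}, we have
\begin{equation}
h_k=t_k+2\sum_{m=1}^\infty q^{mk+\frac12m(m+1)}t_{k+m}
=\sum_{m=-\infty}^\infty(-1)^mq^{-m^2}t_{k+2\abs{m}}.
\label{eq:aH}
\end{equation}
Substituting this in \eqref{eq:hdef} and putting $k=n-2\abs{m}$ gives
\eqref{eq:Ha}.

For \eqref{eq:Hb} we sort the terms of the last sum by parity. By \eqref{eq:t},
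\[
u(k,r):=(-1)^rq^{-r^2}t_{k+2r}=(-1)^rq^{r(r+2k+1)}t_k
\]
for all integers $k$ and $r$, and the second expression shows that
\begin{equation}
u(-1-k,r)=u(k,r-2k-1).
\label{eq:refl}
\end{equation}
With $n=\ell+4\abs{m}$, the right side of \eqref{eq:Hb} is
\[
\sum_{m=-\infty}^\infty\ \sum_{\ell\ge-\abs{m}}
u(\ell,2\abs{m})\,(z^{\ell+1}+z^{-\ell}).
\]
For $k\ge0$ the binomial $z^{k+1}+z^{-k}$ arises from $\ell=k$ and from
$\ell=-1-k$. By \eqref{eq:refl} its total coefficient is
\[
\sum_{m=-\infty}^\infty u(k,2\abs{m})+\sum_{\abs{m}>k}u(k,2\abs{m}-2k-1)
=\sum_{r\text{ even}}u(k,\abs{r})+\sum_{r\text{ odd}}u(k,\abs{r}).
\]
This equals $h_k$ by \eqref{eq:aH}, and \eqref{eq:Hb} follows.

\begin{remark}
The matching of terms in the last paragraph is Milne's bijection, described in
\cite[Section 4]{Ga15}. In our coordinates it is just the reflection
\eqref{eq:refl}.
\end{remark}

\section{The Hecke-Rogers identity for the $M_2$-rank function}
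\label{sec:K}

To prove \eqref{eq:K} we replace $q$ by $q^2$ in Section \ref{sec:rec} and
then take $c=q^{-1}$. Now $w_n=(-1)^n(q;q^2)_n\,q^{n^2}$, so $F(z)$ is the
left side of \eqref{eq:K}, and $t_k$ is replaced by $s_k=(-1)^kq^{k(k+1)}$.
Since $q^{2k+2}s_{k+1}=-q^{-2}s_{k+2}$, the recurrence \eqref{eq:rec} reads
\[
a_k-q^{-1}a_{k+1}=s_k-q^{-2}s_{k+2}+q^{2k+2}a_{k+2}-q^{2k+1}a_{k+1}.
\]
This says that $d_k=q^{-1}d_{k+1}$, where
\[
d_k=a_k+q^{2k+1}a_{k+1}-s_k-q^{-1}s_{k+1}.
\]
So $q^{-k}d_k$ is independent of $k$. It tends to zero as $k\to\infty$ by
\eqref{eq:basic}, and therefore $d_k=0$. That is,
\[
a_k=s_k+q^{-1}s_{k+1}-q^{2k+1}a_{k+1}.
\]
Iterating, we have for $k\ge0$
\begin{equation}
a_k=\sum_{r=0}^\infty(-1)^rq^{r(r+2k)}\bigl(s_{k+r}+q^{-1}s_{k+r+1}\bigr)
=\sum_{m=0}^\infty q^{-\frac12m(m+1)}s_{k+m}.
\label{eq:aK}
\end{equation}
Here the two terms of index $r$ are the terms $m=2r$ and $m=2r+1$, because
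$s_{\ell+r}=(-1)^rq^{r(r+2\ell+1)}s_\ell$. We substitute \eqref{eq:aK} in
\[
F(z)=\sum_{k=0}^\infty a_kz^{-k}+\sum_{k=1}^\infty a_kz^k
\]
and put $k=n-m$, to find that
\[
F(z)=\sum_{n=0}^\infty(-1)^nq^{n(n+1)}\Biggl(
\sum_{m=0}^{n}z^{m-n}q^{-\frac12m(m+1)}
+\sum_{m=0}^{n-1}z^{n-m}q^{-\frac12m(m+1)}\Biggr).
\]
Replacing $m$ by $m-1$ in the last sum gives \eqref{eq:K}. The proof of
Theorem \ref{thm:main} is now complete.

\section{The Hecke-Rogers identity for the spt-crank function}
\label{sec:spt}

Garvan reached \eqref{eq:R} through an identity for the spt-crank function
\[
S(z,q)=\sum_{n=1}^\infty\frac{q^n(q^{n+1};q)_\infty}{(zq^n,z^{-1}q^n;q)_\infty}.
\]
We can now go in the opposite direction. The link between the two functions,
which was not needed for Theorem \ref{thm:main}, is the following result of
Andrews, Garvan and Liang \cite[Corollary 2.5]{AGL}:
\begin{equation}
(1-z)(1-z^{-1})S(z,q)=R(z,q)-\frac{(q)_\infty}{(zq,z^{-1}q;q)_\infty}.
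\label{eq:AGL}
\end{equation}

\begin{cor}[{Garvan \cite[Theorem 2.1]{Ga15}}]
With $\leg{\cdot}{\cdot}$ denoting the Kronecker symbol,
\[
(z,z^{-1},q;q)_\infty\,S(z,q)
=\sum_{n=0}^\infty\sum_{m=0}^n\bigl(1-z^{\frac12(n-m)}\bigr)^2z^{\frac12(m-n)}
\leg{-4}{n}\leg{12}{m}q^{\frac1{24}(3n^2-m^2-2)}.
\]
\end{cor}

\begin{proof}
Take $c=0$. By \eqref{eq:AGL} the left side is $F(z)-(q)_\infty^2$. It
vanishes at $z=1$, so it equals
\[
F(z)-F(1)=\sum_{k=0}^\infty(1-z^k)^2z^{-k}a_k.
\]
On the right side only the terms with $m=6j\pm1$ and $n=m+2k$, $k\ge0$,
contribute. For these,
\[
\leg{-4}{n}\leg{12}{m}q^{\frac1{24}(3n^2-m^2-2)}=
\begin{cases}
q^{j(j+k)}t_{k+2j}&\text{if $m=6j+1$, $j\ge0$},\\
q^{j(j+k)}t_{k+2j-1}&\text{if $m=6j-1$, $j\ge1$}.
\end{cases}
\]
By \eqref{eq:aR} the sum of these terms for fixed $k$ is $a_k$.
\end{proof}

\section{Concluding remarks}

The proof shows what the three functions have in common. Eliminating $B$ from
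\eqref{eq:tele} by means of $B(z)=B(q/z)$ gives the $q$-difference equation
\[
(z^{-1}-c)F(z)-(zq^{-1}-c)F(zq^{-1})
=(z^{-1}-zq^{-1})\,(z,z^{-1}q,q;q)_\infty,
\]
which is equivalent to Proposition \ref{prop:rec}. The recurrence has only two
unknown terms when the two coefficients on the left can be made monomials. For
$c=0$ they already are. For $c=\pm1$ they become monomials when $(1-cz)F(z)$
is taken as the unknown. For $c=\pm q^{-1/2}$ they become monomials when the
common factor $1-cz$ is cancelled from the equation. The value $c=1$ gives
only the product $(zq,z^{-1}q,q;q)_\infty$. The remaining values $c=0$, $-1$
and $\pm q^{-1/2}$ correspond to $R(z,q)$, $H(z,q)$ and $K(z,\pm q^{1/2})$.

One advantage of the Bailey pair method is that it places Theorem
\ref{thm:main} in infinite families of multisum identities \cite{JZ}. We have
not tried to treat those families by recurrences.

\begin{thebibliography}{99}

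\bibitem{An-book}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, MA,
1976.

\bibitem{An84}
G.~E. Andrews, \emph{Hecke modular forms and the Kac-Peterson identities},
Trans. Amer. Math. Soc. \textbf{283} (1984), 451--458.

\bibitem{AGL}
G.~E. Andrews, F.~G. Garvan and J.~Liang, \emph{Combinatorial interpretations
of congruences for the spt-function}, Ramanujan J. \textbf{29} (2012),
321--338.

\bibitem{BT}
J.~G. Bradley-Thrush, \emph{Properties of the Appell-Lerch function (I)},
Ramanujan J. \textbf{57} (2022), 291--367.

\bibitem{Br}
D.~M. Bressoud, \emph{Hecke modular forms and $q$-Hermite polynomials},
Illinois J. Math. \textbf{30} (1986), 185--196.

\bibitem{BLO}
K.~Bringmann, J.~Lovejoy and R.~Osburn, \emph{Automorphic properties of
generating functions for generalized rank moments and Durfee symbols},
Int. Math. Res. Not. (2010), no.~2, 238--260.

\bibitem{Ga15}
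F.~G. Garvan, \emph{Universal mock theta functions and two-variable
Hecke-Rogers identities}, Ramanujan J. \textbf{36} (2015), 267--296;
arXiv:1402.1884.

\bibitem{Ga20}
F.~G. Garvan, \emph{A new approach to the Dyson rank conjectures},
arXiv:2012.06676.

\bibitem{GM}
B.~Gordon and R.~J. McIntosh, \emph{A survey of classical mock theta
functions}, Partitions, $q$-Series, and Modular Forms, Dev. Math., vol.~23,
Springer, New York, 2012, pp.~95--144.

\bibitem{He}
E.~Hecke, \emph{\"Uber einen neuen Zusammenhang zwischen elliptischen
Modulfunktionen und indefiniten quadratischen Formen}, Mathematische Werke,
Vandenhoeck und Ruprecht, G\"ottingen, 1959, pp.~418--427.

\bibitem{Hi}
D.~Hickerson, \emph{A proof of the mock theta conjectures}, Invent. Math.
\textbf{94} (1988), 639--660.

\bibitem{HM}
D.~Hickerson and E.~Mortenson, \emph{Hecke-type double sums, Appell-Lerch
sums, and mock theta functions, I}, Proc. London Math. Soc. (3) \textbf{109}
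(2014), 382--422; arXiv:1208.1421.

\bibitem{JZ}
K.~Q. Ji and A.~X.~H. Zhao, \emph{The Bailey transform and Hecke-Rogers
identities for the universal mock theta functions}, Adv. in Appl. Math.
\textbf{65} (2015), 65--86; arXiv:1406.4398.

\bibitem{KP}
V.~G. Kac and D.~H. Peterson, \emph{Affine Lie algebras and Hecke modular
forms}, Bull. Amer. Math. Soc. (N.S.) \textbf{3} (1980), 1057--1061.

\bibitem{Mc}
R.~J. McIntosh, \emph{The $H$ and $K$ family of mock theta functions},
Canad. J. Math. \textbf{64} (2012), 935--960.

\bibitem{Ro}
L.~J. Rogers, \emph{Second memoir on the expansion of certain infinite
products}, Proc. London Math. Soc. \textbf{25} (1894), 318--343.

\bibitem{Wa}
S.~O. Warnaar, \emph{Partial theta functions. I. Beyond the lost notebook},
Proc. London Math. Soc. (3) \textbf{87} (2003), 363--395.

\end{thebibliography}

\end{document}
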